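\documentclass[11pt, a4paper, oneside, reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Cred}{C^*_r}
\newcommand{\dual}{\Lambda^{\rm dual}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
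\newtheorem{lemma}[definition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{The Metric Limits of Stabilizer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Austad and Eidesen turned stabilizer codes into quantum compact metric spaces, and listed the $C^*$-algebras of the dual propinquity limits of Pauli codes with Hamming weight. We determine the limits together with their metrics, for general error models. For abelian index groups and arbitrary weights, the limits are exactly the twisted group algebras of countable abelian groups, with Lip-norms from an explicit family of commutator seminorms. For arbitrary nice error bases, the nuclear limits of noncollapsing sequences have the same description, over exactly those amenable twisted groups which are locally approximable by finite solvable ones. In particular, noncommutative tori and nilpotent group $C^*$-algebras with Connes's word-length metrics are limits of codes. For qubits, and for qudits of dimension three, five and seven, we prove that the Lip-norm determines the Dirac operator at every point of the Hamming completion. The whole logical weight enumerator is then locally constant, coefficient by coefficient, and the completion is totally disconnected.
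\end{abstract}

\maketitle

\section{Introduction}

The logical operators of a stabilizer code $\calC$ form a finite group $\calL_\calC$, and they span a twisted group algebra $A_\calC\cong B(\calC)$. A weight on the physical errors descends to a length function $\ell_\calC$ on $\calL_\calC$. Austad and Eidesen \cite{AE} apply Connes's construction \cite{Con} to this length and obtain a Lip-norm $K_\calC(a)=\|[\ell_\calC,a]\|$. Codes of different sizes can then be compared in Latr\'emoli\`ere's dual propinquity \cite{LatDual,LatTri}. The construction applies to every nice error basis and every weight, and it raises a basic question: which quantum metric spaces are limits of codes?

The answer in \cite{AE} concerns Pauli codes with Hamming weight over a fixed prime $p$, and it concerns the underlying $C^*$-algebra. That algebra is a tensor product of $C((\bbZ_p)^r)$ with a matrix or UHF algebra. The Lip-norm of a general limit is not identified there, and limits in other error models are not considered. The present article treats both.

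The limit seminorms are built as follows. Let $\Gamma$ be a countable group with a $2$-cocycle $\sigma$ and a proper length function $\ell$. Let $X$ be a set of real functions on $\Gamma$ which contains $\ell$, and whose members satisfy $|f(gx)-f(x)|\le\ell(g)$. We call $(\Gamma,\sigma,\ell,X)$ a \emph{datum}, and put
\begin{align*}
 K_X(a)=\sup_{f\in X}\|[f,a]\|,\qquad a\in\Cred(\Gamma,\sigma).
\end{align*}
For a convergent sequence of codes, $\Gamma$ consists of the logical operators whose weight stays bounded. An operator $x$ whose weight diverges leaves the algebra, but the function $g\mapsto\ell_\calC(gx)-\ell_\calC(x)$ still contributes to the seminorm. The set $X$ collects the limits of these functions.

\begin{introtheorem}[cf. Theorems \ref{thm:abelian} and \ref{thm:qubits}]\label{intro:abelian}
A Leibniz quantum compact metric space is a limit of stabilizer codes with abelian index groups and arbitrary weights if and only if it is fully quantum isometric to $(\Cred(\Gamma,\sigma),K_X)$ for a datum in which $\Gamma$ is abelian and $X$ is closed under $f\mapsto f(-\,\cdot\,)$. It is a limit of qubit Pauli codes with rescaled Hamming weights if and only if $\Gamma$ can be taken to be an $\bbF_2$-vector space.
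\end{introtheorem}

For nonabelian index groups an observable of bounded cost can be large in norm and yet negligible in the maximally mixed state. We call a sequence of codes \emph{noncollapsing} if this does not happen, see Definition \ref{def:noncollapsing}. We call $(\Gamma,\sigma)$ \emph{solvably approximable} if each finite piece of its multiplication table occurs in a finite solvable group, with nearly the same cocycle.

\begin{introtheorem}[cf. Theorem \ref{thm:main}]\label{intro:main}
Let $(A,K)$ be a Leibniz quantum compact metric space. The following are equivalent.
\begin{enumerate}
\item $A$ is nuclear, and $(A,K)$ is the limit of a noncollapsing sequence of stabilizer codes, over arbitrary nice error bases with arbitrary weights.
\item $(A,K)$ is fully quantum isometric to $(\Cred(\Gamma,\sigma),K_X)$ for a datum in which $\Gamma$ is amenable and $(\Gamma,\sigma)$ is solvably approximable.
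\end{enumerate}
For convergent sequences with conjugation invariant weights, nuclearity and noncollapsing are automatic.
\end{introtheorem}

Every twisted group allowed in (2) occurs, by Corollary \ref{cor:examples}. The limits therefore include all noncommutative tori and solenoids, and the $C^*$-algebras of polycyclic groups, of the lamplighter group and of Grigorchuk's group. The choice $X=\{\ell\}$ shows that the word-length metrics of Rieffel \cite{Rie02} on noncommutative tori, and of Christ and Rieffel \cite{CR} on nilpotent group algebras, are limits of metrics of the same kind on full matrix algebras.

The last result returns to the space $\calQ_p$ of Pauli codes with unscaled Hamming weight. Theorem \ref{thm:hamming} describes the points of its completion $\overline{\calQ_p}$ for every prime. For small primes the metric remembers the spectral triple.

\begin{introtheorem}[cf. Theorems \ref{thm:rigidity} and \ref{thm:disconnected}]\label{intro:rigid}
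Let $p\in\{2,3,5,7\}$. At every point of $\overline{\calQ_p}$ the Lip-norm determines the trace and the Dirac operator. For each $R$, the algebra generated by the logical operators of weight at most $R$, with its Lip-norm and Dirac operator, is locally constant on $\overline{\calQ_p}$. In particular, the number of logical classes of each weight is locally constant. The space $\overline{\calQ_p}$ is totally disconnected.
\end{introtheorem}

For comparison, \cite[Theorem 4.16]{AE} gives local constancy of the smallest positive eigenvalue at the points of $\calQ_p$, for $p\le5$ and, under a bound on that eigenvalue, for larger $p$.

Theorem \ref{intro:main} is analogous to the theorems of Turing \cite{Tur} and Gelander \cite{Gel} on limits of finite groups and of finite homogeneous spaces. The closest approximation results known to us are Latr\'emoli\`ere's convergence of fuzzy tori for Lip-norms defined by the dual action \cite{LatFuzzy}, the inductive limits of twisted group algebras of Farsi, Latr\'emoli\`ere and Packer \cite{FLP}, and Rieffel's approximation of amenable group algebras by operator systems \cite{Rie23}. Limits of translates of a length function already appear in \cite{Rie02}. The relation between preserving a Lip-norm and preserving its Dirac operator is studied in \cite{BC}.

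Three things are not settled here. We do not know whether a noncollapsing limit can be nonnuclear. We do not classify collapsing limits, although Example \ref{ex:collapse} shows that they include new algebras. Finally, our proof of Theorem \ref{intro:rigid} does not cover $p\ge11$.

Section \ref{sec:prelim} fixes notation and collects tools. Section \ref{sec:limits} extracts a datum from a convergent sequence of codes. Section \ref{sec:approx} constructs codes which converge to a given datum. Section \ref{sec:hamming} treats Hamming weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Groups are countable and discrete unless stated otherwise, and cocycles are normalized and circle valued. The algebra $\Cred(\Gamma,\sigma)$ acts on $\ell^2(\Gamma)$ and is generated by the unitaries $\lambda_g\delta_x=\sigma(g,x)\delta_{gx}$. Its canonical trace is $\tau$. We write $\|a\|_2=\tau(a^*a)^{1/2}$ and $a_g=\tau(\lambda_g^*a)$. A \emph{polynomial} is a finite sum $\sum a_g\lambda_g$. Functions on $\Gamma$ act by multiplication, and $P_F$ is the projection onto $\ell^2(F)$. For a length function $\ell$ we put $B_R=\{g\mid\ell(g)\le R\}$, and $\ell$ is \emph{proper} if all these balls are finite.

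\subsection{Stabilizer codes}
An \emph{error model} is a triple $(G,\pi,\ell)$. Here $G$ is a finite group, called the \emph{index group}, $\pi$ is a projective representation on a Hilbert space $\calH$ such that the operators $\pi(g)$ form an orthogonal basis of $B(\calH)$, and $\ell$ is a length function on $G$, called the \emph{weight}. A \emph{stabilizer code} is a nonzero joint eigenspace $\calC$ of $\pi(S)$, for a normal subgroup $S$. If $L$ is the subgroup preserving $\calC$, then
\begin{align*}
 \calL_\calC=L/S,\qquad \ell_\calC(xS)=\min_{s\in S}\ell(xs).
\end{align*}
The action of $\calL_\calC$ on $\calC$ has a cocycle $\sigma_\calC$, and $A_\calC=\Cred(\calL_\calC,\sigma_\calC)\cong B(\calC)$ by \cite[Proposition 3.7]{AE}. We put $K_\calC(a)=\|[\ell_\calC,a]\|$. Convergence of codes means convergence of the pairs $(A_\calC,K_\calC)$, and the error model may vary along a sequence.

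Howlett and Isaacs \cite{HI} proved that a finite group is solvable if one of its twisted group algebras is a full matrix algebra. Hence $\calL_\calC$ is always solvable.

\begin{definition}\label{def:approximable}
The pair $(\Gamma,\sigma)$ is \emph{solvably approximable} if for each finite $\Omega\subseteq\Gamma$ and each $\varepsilon>0$ there are a finite solvable group $G$, a cocycle $\sigma'$ on $G$ and an injection $\iota\colon\Omega\to G$ such that
\begin{align*}
 \iota(gh)=\iota(g)\iota(h),\qquad|\sigma'(\iota g,\iota h)-\sigma(g,h)|\le\varepsilon\qquad\text{whenever }g,h,gh\in\Omega.
\end{align*}
\end{definition}

\begin{definition}\label{def:noncollapsing}
A sequence of codes $\calC_j$ is \emph{noncollapsing} if $\|a_j\|_2\to0$ implies $\|a_j\|\to0$, for all self-adjoint $a_j\in A_{\calC_j}$ with $\sup_jK_{\calC_j}(a_j)<\infty$.
\end{definition}

\subsection{Propinquity}
Our conventions are those of \cite[Section 2.6]{AE}. In a Leibniz quantum compact metric space $(A,K)$, the Lip-norm $K$ is a densely defined, lower semicontinuous seminorm on $A_{\rm sa}$ with kernel $\bbR1$. It satisfies the Leibniz inequality for the Jordan and Lie products, and its unit ball is compact modulo scalars. A \emph{tunnel} $(C,M,\rho_1,\rho_2)$ is such a space $(C,M)$ with two unital $*$-epimorphisms onto the spaces to be compared, whose Lip-norms are the quotients of $M$. Its \emph{extent} is the larger of the two Hausdorff distances, in the Monge--Kantorovi\v{c} metric of $M$, between $S(C)$ and the pulled back state spaces. The dual propinquity $\dual$ is the infimum of the extents. If the extent is at most $\varepsilon$, then
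\begin{align}\label{eq:lift}
 \|\rho_i(x)\|\le\|x\|\le\|\rho_i(x)\|+\varepsilon M(x),\qquad x\in\dom M.
\end{align}
We use \cite[Lemma 2.21]{AE} in the following form. Suppose that $K$ restricts to a Lip-norm on a unital subalgebra $B$, and that $\bbE\colon A\to B$ is a conditional expectation. Then
\begin{align}\label{eq:expectation}
 K\circ\bbE\le K\ \text{ and }\ \|a-\bbE a\|\le\varepsilon K(a)\text{ for all }a\quad\Longrightarrow\quad\dual((A,K),(B,K))\le\varepsilon.
\end{align}
When neither algebra contains the other, we use a form of Latr\'emoli\`ere's bridges \cite{LatQuantum,LatFuzzy}.

\begin{lemma}\label{lem:bridge}
Let $(A,K)$ and $(A',K')$ be Leibniz quantum compact metric spaces acting on $\calH$ and $\calH'$. Let $w\colon\calH\to\calH'$ be a contraction, and let $P,P'$ be nonzero projections such that $v=wP=P'w$ maps $P\calH$ isometrically onto $P'\calH'$. Suppose that the following hold for some $\varepsilon>0$.
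\begin{enumerate}
\item Each $a\in A_{\rm sa}$ with $K(a)\le1$, and each $a'\in A'_{\rm sa}$ with $K'(a')\le1$, belongs to a self-adjoint pair $(a,a')$ with $K(a),K'(a')\le1$ and $\|a'w-wa\|\le\varepsilon$.
\item There is a unital completely positive $\Theta\colon B(P\calH)\to A$ with $\|a-\Theta(PaP)\|\le\varepsilon K(a)$ on $A_{\rm sa}$, and likewise for $A'$ and $P'$.
\end{enumerate}
Then $M(a,a')=\max\{K(a),K'(a'),\varepsilon^{-1}\|a'w-wa\|\}$ defines a tunnel on $A\oplus A'$ of extent at most $2\varepsilon$.
\end{lemma}

\begin{proof}
For self-adjoint pairs, $\|a'w-wa\|$ is the norm of the commutator of $a\oplus a'$ with $\left(\begin{smallmatrix}0&w^*\\w&0\end{smallmatrix}\right)$. So $M$ is Leibniz and lower semicontinuous. As $\|w\|=1$, its kernel is $\bbR(1,1)$ and its unit ball is compact modulo scalars. By (1) its quotients are $K$ and $K'$.

If $M(a,a')\le1$, then $\|v^*a'v-PaP\|=\|v^*(a'w-wa)P\|\le\varepsilon$. By (2), a state $\varphi$ of $A$ is therefore within $2\varepsilon$ of the state $a'\mapsto\varphi(\Theta(v^*a'v))$. The same holds with the roles reversed. Every state of $A\oplus A'$ is a convex combination of states of the summands, which gives the bound on the extent.
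\end{proof}

\subsection{Commutator seminorms}
For $f\colon\Gamma\to\bbR$ and $a\in\Cred(\Gamma,\sigma)$, let $[f,a]$ be the matrix with $(y,x)$ entry $(f(y)-f(x))\langle a\delta_x,\delta_y\rangle$. Its norm is understood to be infinite if the matrix is unbounded. Duhamel's formula gives
\begin{align}\label{eq:duhamel}
 \|[f,a]\|=\sup_{s\ne0}|s|^{-1}\|[e^{isf},a]\|.
\end{align}
This seminorm is thus lower semicontinuous, $*$-invariant and Leibniz. It is the usual commutator seminorm of the self-adjoint operator $f$.

\begin{definition}
Let $\Lip(\ell)$ be the set of real functions with $|f(gx)-f(x)|\le\ell(g)$ for all $g,x\in\Gamma$. A \emph{datum} is a tuple $(\Gamma,\sigma,\ell,X)$ with $\ell$ a proper length function and $\ell\in X\subseteq\Lip(\ell)$. Its seminorm is $K_X(a)=\sup_{f\in X}\|[f,a]\|$.
\end{definition}

Applying $[\ell,a]$ to $\delta_e$, and using $\|[f,\lambda_g]\|\le\ell(g)$, we get
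\begin{align}\label{eq:l2l1}
 \Big(\sum_g\ell(g)^2|a_g|^2\Big)^{1/2}\le K_X(a)\le\sum_g\ell(g)|a_g|.
\end{align}
Put $f^x(y)=f(yx)-f(x)$. For a finite nonempty $F\subseteq\Gamma$ define the Fej\'er multiplier
\begin{align*}
 m_F(a)=\sum_{g\in FF^{-1}}\psi_F(g)a_g\lambda_g,\qquad\psi_F(g)=|F\cap gF|/|F|.
\end{align*}

\begin{lemma}\label{lem:basic}
Let $(\Gamma,\sigma,\ell,X)$ be a datum and $f\colon\Gamma\to\bbR$.
\begin{enumerate}
\item $\|[f^x,a]\|=\|[f,a]\|$ for every $x\in\Gamma$.
\item $m_F(a)=\Theta(P_FaP_F)$ for a unital completely positive map $\Theta$, and
\begin{align}\label{eq:fejer}
 \|[f,m_F(a)]\|\le\sup_x\|P_F[f^x,a]P_F\|\le\|[f,a]\|.
\end{align}
\item For a subgroup $G$, the restriction of $K_X$ to $\Cred(G,\sigma)$ is the seminorm of the family $\{f^x|_G\mid f\in X,\ x\in\Gamma\}$. The canonical expectation $\bbE_G$ does not increase $K_X$. If $\Gamma$ is finite and $\ell\ge N$ outside $G$, then $\|a-\bbE_Ga\|\le|\Gamma|^{1/2}N^{-1}K_X(a)$.
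\end{enumerate}
\end{lemma}

\begin{proof}
The unitary $\delta_y\mapsto\sigma(y,x)\delta_{yx}$ commutes with $\Cred(\Gamma,\sigma)$, which gives (1). For (2), define $\Theta$ on matrix units by $e_{y,x}\mapsto|F|^{-1}\lambda_y\lambda_x^*$. Entrywise we have
\begin{align*}
 [f,m_F(a)]=|F|^{-1}\sum_xP_{Fx}[f,a]P_{Fx},\qquad|F|^{-1}\sum_xP_{Fx}=1.
\end{align*}
The Cauchy--Schwarz inequality and the same unitaries now give \eqref{eq:fejer}. For (3), decompose $\ell^2(\Gamma)$ over the cosets $Gx$, and note that $\bbE_G$ is the compression to the diagonal blocks. The last estimate follows from \eqref{eq:l2l1} and the Cauchy--Schwarz inequality, as in \cite[Lemma 4.3]{AE}.
\end{proof}

If $\Gamma$ is amenable, then $m_F(a)\to a$ along a F{\o}lner sequence, uniformly for $a$ in a compact set. Indeed, the maps $m_F$ are contractions, and convergence is clear on polynomials.

\section{Limits of Codes as Twisted Group Algebras}\label{sec:limits}

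Throughout this section, $\calC_j$ is a sequence of stabilizer codes converging to $(A,K)$. We abbreviate its logical data to $G_j,\sigma_j,\ell_j,A_j,K_j,\tau_j$. Fix a free ultrafilter $\calU$ on the indices. ``Almost all $j$'' refers to $\calU$.

\subsection{The limit group}
Let $\calB$ be the $*$-algebra of sequences $a=(a_j)$, $a_j\in A_j$, with $\|a_j\|$ and $K_j(a_j)$ bounded.

\begin{lemma}\label{lem:Phi}
There is a unital $*$-homomorphism $\Phi\colon\calB\to A$ with $\|\Phi(a)\|=\lim_\calU\|a_j\|$. For self-adjoint $a$ it satisfies $K(\Phi(a))\le\lim_\calU K_j(a_j)$. Each $b\in\dom K$ has a self-adjoint preimage for which equality holds.
\end{lemma}

\begin{proof}
Choose tunnels $(C_j,M_j,\rho_j,\pi_j)$ from $A_j$ to $A$ with extents tending to zero. For $a=a^*\in\calB$, take self-adjoint lifts $x_j$ of $a_j$ with $M_j(x_j)$ bounded. By \eqref{eq:lift} the elements $\pi_j(x_j)$ lie in a compact set. Again by \eqref{eq:lift}, their limit $\Phi(a)$ along $\calU$ is independent of the lifts and has the stated norm. Jordan and Lie products of such lifts are again such lifts, by the Leibniz inequality. So $\Phi$ extends to a $*$-homomorphism, and the $C^*$-identity extends the norm formula.

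Choosing $M_j(x_j)\le K_j(a_j)+1/j$ and using lower semicontinuity gives the bound on $K(\Phi(a))$. For the last claim, lift $b$ to $x_j$ with $M_j(x_j)\le K(b)+1/j$, and put $a_j=\rho_j(x_j)$.
\end{proof}

It follows that $\tau(\Phi(a))=\lim_\calU\tau_j(a_j)$ extends to a tracial state on $A$.

Let $\Gamma$ be the group of sequences $g=(g_j)\in\prod G_j$ with $\ell_j(g_j)$ bounded, modulo equality for almost all $j$. Put
\begin{align*}
 \sigma(g,h)=\lim_\calU\sigma_j(g_j,h_j),\qquad\ell(g)=\lim_\calU\ell_j(g_j),\qquad u_g=\Phi((\lambda_{g_j})).
\end{align*}
Let $X$ consist of the functions
\begin{align}\label{eq:X}
 f(g)=\lim_\calU\big(\ell_j(g_jx_j)-\ell_j(x_j)\big),\qquad(x_j)\in\prod G_j,
\end{align}
where no bound is imposed on $\ell_j(x_j)$. Then $\ell\in X\subseteq\Lip(\ell)$, and $X$ is closed under $f\mapsto f^x$.

\begin{lemma}\label{lem:group}
The tuple $(\Gamma,\sigma,\ell,X)$ is a datum, and $(\Gamma,\sigma)$ is solvably approximable. The unitaries $u_g$ form an orthonormal basis of $L^2(A,\tau)$, on which they act by the $\sigma$-regular representation.
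\end{lemma}

\begin{proof}
Clearly $u_gu_h=\sigma(g,h)u_{gh}$, and the $u_g$ are orthonormal. The real and imaginary parts of $u_g$ have Lip-norm at most $\ell(g)$. If $\ell(g)=0$, then $u_g$ is scalar and $g=e$. The unitaries $u_g$ with $g\in B_R$ lie in a compact set and are $\sqrt2$-separated. So $B_R$ is finite, and $\Gamma$ is countable. The maps $g\mapsto g_j$ verify Definition \ref{def:approximable}, as each $G_j$ is solvable.

For almost all $j$, the ball of radius $R$ in $G_j$ is contained in $\{g_j\mid g\in B_R\}$, since otherwise we could form a further element of $B_R$. For $a\in\calB$, \eqref{eq:l2l1} now shows that $\Phi(a)$ has $L^2$-distance at most $R^{-1}\sup_jK_j(a_j)$ from the span of $\{u_g\mid g\in B_R\}$. As $\Phi(\calB)$ is dense in $A$, the $u_g$ form a basis.
\end{proof}

\begin{lemma}\label{lem:faithful}
If the sequence is noncollapsing, then $\tau$ is faithful.
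\end{lemma}

\begin{proof}
Let $I=\{b\mid\tau(b^*b)=0\}$, a closed ideal. Suppose first that $0\ne\Phi(a)\in I$ for some $a=a^*\in\calB$. Along a subsequence, $\|a_j\|_2\to0$ while $\|a_j\|$ stays away from zero. Replacing the other terms by zero contradicts Definition \ref{def:noncollapsing}.

It therefore suffices to find such an element when $I\ne0$. Take a positive $c\in I$ of norm one, and $a=a^*\in\calB$ such that $b=\Phi(a)$ satisfies $\|b-c\|<1/4$. Let $h\in C_c^\infty(\bbR)$ be real, zero on $[-1/4,1/4]$ and one on $[3/4,5/4]$. Then $0\ne h(b)\in I$. Fourier inversion and $K_j(e^{isa_j})\le|s|K_j(a_j)$ show that $(h(a_j))\in\calB$, and its image is $h(b)$.
\end{proof}

\subsection{The limit seminorm}

\begin{theorem}\label{thm:necessity}
Suppose that the sequence is noncollapsing. Then $A$ is nuclear if and only if $\Gamma$ is amenable, and in that case $(A,K)=(\Cred(\Gamma,\sigma),K_X)$.
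\end{theorem}

\begin{proof}
By the last two lemmas, $\Cred(\Gamma,\sigma)\subseteq A\subseteq B(\ell^2(\Gamma))$, with $u_g=\lambda_g$. If $A$ is nuclear, then $A''$ is injective \cite{BO}. Composing a conditional expectation onto $A''$ with the trace gives a state on $B(\ell^2(\Gamma))$ which is invariant under conjugation by each $\lambda_g$. Its restriction to $\ell^\infty(\Gamma)$ is an invariant mean.

Now let $\Gamma$ be amenable. For finite $F\subseteq\Gamma$ write $F_j=\{g_j\mid g\in F\}$. Take $b=\Phi(a)\in\dom K$ with $a=a^*$ and $\lim_\calU K_j(a_j)=K(b)$. Its coefficients are $b_g=\lim_\calU(a_j)_{g_j}$, so that
\begin{align*}
 \sum_g\psi_F(g)b_g\lambda_g=\Phi\big((m_{F_j}(a_j))\big).
\end{align*}
By Lemmas \ref{lem:basic} and \ref{lem:Phi}, these polynomials have norm at most $\|b\|$ and Lip-norm at most $K(b)$. They thus lie in a compact set. Along a F{\o}lner sequence they converge to $b$ in $L^2$, and hence in norm, since $\tau$ is faithful. Therefore $A=\Cred(\Gamma,\sigma)$, which is nuclear.

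Let $f\in X$ be defined by $(x_j)$. The finite matrix $P_F[f,b]P_F$ is the limit along $\calU$ of the matrices $P_{F_j}[\ell_j^{x_j},a_j]P_{F_j}$, which have norm at most $K_j(a_j)$. As $F$ is arbitrary, $K_X(b)\le K(b)$.

Conversely, let $b\in A_{\rm sa}$ be arbitrary, and put $c_j=\re\sum_{g\in FF^{-1}}b_g\lambda_{g_j}$. Then $m_F(b)=\Phi((m_{F_j}(c_j)))$. By \eqref{eq:fejer} there are $x_j\in G_j$ with
\begin{align*}
 K_j(m_{F_j}(c_j))\le\|P_{F_j}[\ell_j^{x_j},c_j]P_{F_j}\|.
\end{align*}
If $f\in X$ is defined by these $x_j$, the right side tends to $\|P_F[f,b]P_F\|\le K_X(b)$. Thus $K(m_F(b))\le K_X(b)$. Lower semicontinuity along a F{\o}lner sequence gives $K(b)\le K_X(b)$.
\end{proof}

The next result covers every weight on an abelian index group, and the Hamming weight on any tensor product of nice error bases.

\begin{proposition}\label{prop:invariant}
If the weights are conjugation invariant, then the sequence is noncollapsing and $\Gamma$ is amenable.
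\end{proposition}

\begin{proof}
The lengths $\ell_j$ and $\ell$ are conjugation invariant. Since $\ell$ is proper, $\Gamma$ has finite conjugacy classes, and so it is amenable.

Write $\alpha_x(a)=\lambda_xa\lambda_x^*$ for $x\in G_j$. The identity $\ell_j(xy)=\ell_j(yx)$ and Lemma \ref{lem:basic}(1) give $K_j\circ\alpha_x=K_j$. Suppose that the sequence collapses. After passing to a subsequence, rescaling and squaring, we obtain $b_j\ge0$ with $\|b_j\|=1$, $K_j(b_j)$ bounded and $\tau_j(b_j)\to0$. Apply Lemma \ref{lem:Phi} to this subsequence.

All elements $\Phi((\alpha_{x_j}(b_j)))$ lie in one compact set. Hence there is an $N$ such that, for almost all $j$, the orbit of $b_j$ has at most $N$ points at mutual distances at least $1/2$. For these $j$, the group $G_j$ is covered by $N$ translates of
\begin{align*}
 U_j=\{x\mid\|\alpha_x(b_j)-b_j\|<1/2\}.
\end{align*}
Since $A_j$ is a factor,
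\begin{align*}
 \tau_j(b_j)1=\frac1{|G_j|}\sum_{x\in G_j}\alpha_x(b_j)\ge\frac1{N|U_j|}\sum_{x\in U_j}\alpha_x(b_j).
\end{align*}
The right side has norm at least $1/(2N)$, a contradiction.
\end{proof}

\section{Approximation by Stabilizer Codes}\label{sec:approx}

We prove the converse in two steps. A datum over an amenable group is first approximated by a datum over a finite group. The finitely many functions of that datum are then stored in a single length function on a larger group.

\subsection{A localization estimate}
The difficulty in the first step is that Definition \ref{def:approximable} says nothing about the finite group away from $\iota(\Omega)$. The following estimate controls that part using local information only. It is a quantitative form of an idea of \v{S}pakula, Tikuisis and Zhang \cite{ST,SZ}. The proof uses a padded random partition, compare \cite{LN}.

\begin{lemma}\label{lem:localization}
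Let $\ell$ be a proper length function on $\Gamma$, let $R>0$, and let $E\subseteq\Gamma$ be finite and nonempty with
\begin{align}\label{eq:folner}
 \sum_{g\in B_R}|gE\mathbin{\triangle}E|\le|E|/16.
\end{align}
Then every $a\in\Cred(\Gamma,\sigma)$ satisfies
\begin{align*}
 \|a\|\le2\sum_{g\in EE^{-1}}|a_g|+\frac6RK_{\Lip(\ell)}(a).
\end{align*}
\end{lemma}

\begin{proof}
Put $L=K_{\Lip(\ell)}(a)$. Give the points of $\Gamma$ independent uniform labels in $[0,1]$, and let $z(x)$ be the point of $E^{-1}x$ with the least label. The fibres of $z$ partition $\Gamma$ into cells, each contained in a right translate of $E$. The probability that $z(gx)\ne z(x)$ is at most $|gE\mathbin{\triangle}E|/|E|$. Define
\begin{align*}
 h(x)=\min\big\{1,\ R^{-1}\inf\{\ell(g)\mid z(gx)\ne z(x)\}\big\}.
\end{align*}
By \eqref{eq:folner}, $h(x)=1$ with probability at least $15/16$.

Fix an outcome. We have $Rh\in\Lip(\ell)$. If $x$ and $gx$ lie in different cells, then $h(x),h(gx)\le\ell(g)/R$. So $Rsh/2\in\Lip(\ell)$ for every $s\colon\Gamma\to\{\pm1\}$ which is constant on cells. Consequently
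\begin{align*}
 \|hah-(sh)a(sh)\|=\|h[a,h]-sh[a,sh]\|\le3L/R.
\end{align*}
Averaging $(sh)a(sh)$ over independent signs leaves the diagonal blocks of $hah$ for the partition. Each block has norm at most $\sum_{g\in EE^{-1}}|a_g|$. Hence $\|hah\|\le\sum_{g\in EE^{-1}}|a_g|+3L/R$.

For unit vectors $\xi,\eta$, the expectation of $\|\xi-h\xi\|+\|\eta-h\eta\|$ is at most $1/2$. Some outcome therefore gives $|\langle a\xi,\eta\rangle|\le\|hah\|+\|a\|/2$. Take the supremum over $\xi$ and $\eta$.
\end{proof}

\subsection{Finite approximation}
For a datum we write $\calE=\{a=a^*\mid\tau(a)=0,\ K_X(a)\le1\}$, with primes when needed.

\begin{proposition}\label{prop:finite}
Let $(\Gamma,\sigma,\ell,X)$ be a datum such that $\Gamma$ is amenable, $(\Gamma,\sigma)$ is solvably approximable and $K=K_X$ is a Lip-norm. For each $\varepsilon>0$ there is a datum $(G,\sigma',\ell',X')$, with $G$ finite solvable and $X'$ finite, such that
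\begin{align*}
 \dual\big((\Cred(\Gamma,\sigma),K_X),(\Cred(G,\sigma'),K_{X'})\big)\le6\varepsilon.
\end{align*}
Moreover, for each $a'\in\calE'$ there is $a\in\calE$ with $\|a'\|\le\|a\|+6\varepsilon$ and $\|a\|_2\le\|a'\|_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(1) we may replace $X$ by $\{f^x\mid f\in X,\ x\in\Gamma\}$. Then $|f|\le\ell$ for all $f\in X$.

\emph{Step 1: constants.} As $\calE$ is compact, there is a finite $F_0$ with $\|a-m_{F_0}(a)\|\le\varepsilon$ on $\calE$. Put
\begin{align*}
 \delta=|F_0F_0^{-1}|^{-1/2},\qquad R=12/(\delta\varepsilon).
\end{align*}
Choose $E$ satisfying \eqref{eq:folner}, and then a finite $F$ with
\begin{align}\label{eq:F}
 \|a-m_F(a)\|\le\varepsilon\ \text{ on }\calE,\qquad2\sum_{g\in EE^{-1}\setminus\{e\}}\frac{1-\psi_F(g)}{\ell(g)}\le\varepsilon.
\end{align}
These choices are now fixed. The remaining parameter $T$ tends to infinity, and all $o(1)$ terms below are uniform in the elements and functions involved.

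\emph{Step 2: cutting off the functions.} Let $\phi_T(t)=\int_0^t(1-|s|/T)_+\,ds$. This function is odd and equals $T/2$ for $t\ge T$. Its derivative is the Fourier transform of a symmetric probability measure $\mu$, so $\phi_T(t)=\int s^{-1}\sin(st)\,d\mu(s)$. By \eqref{eq:duhamel}, $\|[\phi_T(f),a]\|\le\|[f,a]\|$. For $f\in X$ put
\begin{align*}
 \ell_T=\phi_T(\ell),\qquad f_T=\frac{1-T^{-1/2}}{1+T^{-1/2}}\Big(1-\frac{2\ell_T}T\Big)\phi_{\sqrt T}(f).
\end{align*}
Outside $B_T$ we have $\ell_T=T/2$ and $f_T=0$. On each finite set, $\ell_T\to\ell$ and $f_T\to f$, uniformly in $f$. The product rule and $|\phi_{\sqrt T}|\le\sqrt T/2$ give
\begin{align}\label{eq:cutoff}
 \|[\ell_T,a]\|\le K(a),\qquad\|[f_T,a]\|\le(1-T^{-1/2})K(a).
\end{align}
As $\phi_T$ is concave and nondecreasing on $[0,\infty)$, $\ell_T$ is a length function. Taking $a=\lambda_g$ in \eqref{eq:cutoff}, and using the bound on $|f_T|$, we find
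\begin{align*}
 |f_T(gx)-f_T(x)|\le(1-T^{-1/2})\min\{\ell(g),\sqrt T\}\le\ell_T(g).
\end{align*}
Thus $f_T\in\Lip(\ell_T)$.

\emph{Step 3: the finite datum.} Take $G$, $\sigma'$ and $\iota\colon B_{2T}\to G$ from Definition \ref{def:approximable}, with cocycle error $T^{-2}$. Let $u$ be $\ell_T$ or some $f_T$. Define $u'$ on $G$ by $u'(\iota x)=u(x)$ for $x\in B_T$. Elsewhere give it the value $T/2$ or $0$, respectively. Write $\ell'=(\ell_T)'$.

Suppose that $g\in B_T$, $y\in G$, and one of $y$ and $\iota(g)y$ lies in $\iota(B_T)$. Then $y=\iota(x)$ and $\iota(g)y=\iota(gx)$ with $x,gx\in B_{2T}$. So the nonzero differences $u'(\iota(g)y)-u'(y)$ correspond exactly to the nonzero differences $u(gx)-u(x)$. Outside $\iota(B_T)$, the value $T/2$ of $\ell'$ bounds the oscillation of $u'$. It follows that $\ell'$ is a length function and that each $u'$ belongs to $\Lip(\ell')$.

For a polynomial $b$ supported in $B_T$, put $b'=\sum b_g\lambda_{\iota g}$. The same correspondence of matrix entries gives
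\begin{align}\label{eq:transplant}
 \|[u',b']\|\le\|[u,b]\|+T^{-1}\sum|b_g|.
\end{align}
Let
\begin{align*}
 Y=\{\ell'\}\cup\{(f_T)'\mid f\in X\}\cup\delta\Lip(\ell').
\end{align*}
By finite dimensionality there is a finite $X'\subseteq Y$, containing $\ell'$, such that $K'=K_{X'}$ satisfies $K'\ge(1-T^{-1})K_Y$.

\emph{Step 4: comparing the seminorms.} Let $a\in\calE$ and $b=m_{F_0}(a)$. Then $K(b)\le1$. By \eqref{eq:l2l1} and the choice of $\delta$, we have $\delta\sum\ell(g)|b_g|\le1$. This controls the functions in $\delta\Lip(\ell')$, while \eqref{eq:cutoff} and \eqref{eq:transplant} control the rest of $Y$. Hence
\begin{align}\label{eq:forward}
 \|a-b\|\le\varepsilon,\qquad K'(b')\le1+o(1).
\end{align}

Now let $a'\in\calE'$. For large $T$, the ball of radius $R$ for $\ell'$ is $\iota(B_R)$, the set $\iota E$ satisfies \eqref{eq:folner} in $G$, and $\psi_{\iota F}(\iota g)=\psi_F(g)$ for $g\in B_T$. We have $|a'_{\iota g}|\le1/\ell_T(g)$ for $g\ne e$, and
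\begin{align*}
 K_{\Lip(\ell')}(a'-m_{\iota F}(a'))\le2/\delta+o(1).
\end{align*}
Lemma \ref{lem:localization}, applied in $G$, and \eqref{eq:F} therefore give
\begin{align}\label{eq:tail}
 \|a'-m_{\iota F}(a')\|\le2\varepsilon+o(1).
\end{align}
Put $c=\sum_{g\in FF^{-1}}a'_{\iota g}\lambda_g$ and $b=m_F(c)$, so that $b'=m_{\iota F}(a')$. For $f\in X$, the matrices $P_F[f,c]P_F$ and $P_{\iota F}[(f_T)',a']P_{\iota F}$ have the same fixed size, and their entries differ by $o(1)$. By \eqref{eq:fejer},
\begin{align}\label{eq:backward}
 K(b)\le K_Y(a')+o(1)\le1+o(1).
\end{align}

\emph{Step 5: the tunnel.} Let $\eta=\min\{1,(2-2\ell/T)_+\}$. Define $w\delta_x=\eta(x)\delta_{\iota x}$ for $x\in B_T$, and $w\delta_x=0$ otherwise. For $g\in B_T$,
\begin{align*}
 \|\lambda_{\iota g}w-w\lambda_g\|\le2\ell(g)/T+T^{-2}.
\end{align*}
The polynomials $b$ of Step 4 have bounded coefficients and are supported in a fixed finite set. So $\|b'w-wb\|=o(1)$, and both $b$ and $b'$ are within $o(1)$ of their real parts. Take real parts and divide by a factor $1+o(1)\ge1$. Then \eqref{eq:forward}, \eqref{eq:tail} and \eqref{eq:backward} give condition (1) of Lemma \ref{lem:bridge} with constant $3\varepsilon$, once $T$ is large.

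For large $T$ we also have $\eta=1$ on $F$. Condition (2), for $P=P_F$ and $P'=P_{\iota F}$, follows from Lemma \ref{lem:basic}(2), \eqref{eq:F} and \eqref{eq:tail}. We obtain a tunnel of extent at most $6\varepsilon$. The partner $a\in\calE$ constructed for $a'\in\calE'$ satisfies $\|a\|_2\le\|b\|_2\le\|a'\|_2$, and \eqref{eq:lift} gives $\|a'\|\le\|a\|+6\varepsilon$.
\end{proof}

\subsection{From finite data to codes}
Gagola \cite{Gag} showed that every finite solvable group embeds in a group of central type. We need to prescribe the cocycle as well. The proof combines the embedding theorem of Ced\'o, Jespers and del R\'io \cite{CJR} with a construction of Etingof and Gelaki \cite{EG}.

\begin{lemma}\label{lem:embedding}
Let $G$ be a finite solvable group with a cocycle $\sigma$. There is a nice error basis whose index group $H$ contains $G$, and whose cocycle restricts to $\sigma$. If $G$ is abelian, we can take $H=G\times\widehat G$.
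\end{lemma}

\begin{proof}
Call a finite group \emph{affine} if it acts simply transitively by affine maps on an abelian group. If $W$ acts in this way on $Y$, and $N$ is a finite $W$-module, then $N\rtimes W$ acts in this way on $N\times Y$. It follows by induction on the derived length that $G$ embeds in an affine group $W_0$. Indeed, if $N$ is abelian and normal and $G/N\le W$, then $G$ embeds in $N^W\rtimes W$ by the Kaloujnine--Krasner theorem.

Up to a coboundary, $\sigma$ takes values in a finite group $\mu$ of roots of unity. Decompose $W_0$ into cosets $Gx$, and let $G$ act on $\ell^2(W_0)$ by a sum of copies of its $\sigma$-regular representation. These operators are monomial with entries in $\mu$, and their permutation parts are left translations. Modulo scalars they lie in
\begin{align*}
 W=(\mu^{W_0}/\mu)\rtimes W_0\subseteq PU(\ell^2(W_0)).
\end{align*}
Thus $G$ lies in an affine group $W$ whose defining projective representation has a cocycle $\sigma_W$ extending $\sigma$. If $G$ is abelian, take instead $W=G$, acting on itself by translation.

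Let $W$ act affinely and simply transitively on $Y$, and identify $\ell^2(W)$ with $\ell^2(Y)$ by an orbit map. Conjugation by the $\sigma_W$-regular operator $\lambda_w$ sends a character of $Y$ to a scalar multiple of a character. So the $|Y|^2$ operators $\chi\lambda_w$, with $\chi\in\widehat Y$ and $w\in W$, form a group $H$ modulo scalars. All but the identity have trace zero, and hence they form a nice error basis. A change of phases removes the coboundary on $G$.
\end{proof}

\begin{proposition}\label{prop:realization}
Let $(G,\sigma,\ell,X)$ be a datum with $G$ finite solvable and $X$ finite, and let $\varepsilon>0$. There is a stabilizer code $\calC$ with $(G,\sigma)\subseteq(\calL_\calC,\sigma_\calC)$ such that $K_\calC$ restricts to $K_X$ and
\begin{align*}
 \|a-\bbE_Ga\|\le\varepsilon K_\calC(a),\qquad a\in A_\calC.
\end{align*}
In particular, $(A_\calC,K_\calC)$ is within $\varepsilon$ of $(\Cred(G,\sigma),K_X)$.
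\end{proposition}

\begin{proof}
Write $X=\{f_1,\dots,f_m\}$, where we may assume $f_k(e)=0$. The wreath product $G\wr\bbZ_{2m+1}$ acts projectively on $\ell^2(G)^{\otimes(2m+1)}$, with cocycle $\sigma$ on the first copy of $G$. Let $t$ generate $\bbZ_{2m+1}$. The double cosets $Gt^{\pm k}G$, $1\le k\le m$, are distinct, are different from $G$, and have $|G|^2$ elements each. Embed the wreath product in an index group $H$ by Lemma \ref{lem:embedding}.

Put $d=\max\ell$ and take $N>3d$. Let $\ell_H=\ell$ on $G$, let
\begin{align*}
 \ell_H(gt^kh)=\ell_H\big((gt^kh)^{-1}\big)=N+f_k(g),\qquad g,h\in G,\quad1\le k\le m,
\end{align*}
and let $\ell_H=N$ on the rest of $H$. Each coset $Gy$ has a representative $y$ for which $g\mapsto\ell_H(gy)$ is $\ell$, some $N+f_k$, or a constant. Every $f_k$ occurs.

In particular, $\ell_H(xy)\le\ell_H(x)+\ell_H(y)$ when $x\in G$. By symmetry the same holds when $y\in G$. If neither lies in $G$, it follows from $N+d\le2(N-d)$. So $\ell_H$ is a length function.

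Let $\calC$ be the code with trivial stabilizer in this error model, so that $\calL_\calC=H$. By Lemma \ref{lem:basic}(3), $K_\calC$ restricts to $K_X$, and the stated estimate holds when $N$ is large. The last claim is \eqref{eq:expectation}.
\end{proof}

\begin{remark}
A trivial stabilizer is no restriction when all error models are allowed: every code $\calC$ has the same quantum metric as the full space in the error model given by $\calL_\calC$ and $\ell_\calC$. In Section \ref{sec:hamming} the weight is fixed, and the geometry is produced by the stabilizer.
\end{remark}

\subsection{The classification}

\begin{theorem}\label{thm:main}
A Leibniz quantum compact metric space is a limit of a noncollapsing sequence of stabilizer codes, and has a nuclear algebra, if and only if it is fully quantum isometric to $(\Cred(\Gamma,\sigma),K_X)$ for a datum with $\Gamma$ amenable and $(\Gamma,\sigma)$ solvably approximable. Every limit of codes with conjugation invariant weights is of this kind.
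\end{theorem}

\begin{proof}
Necessity and the last statement follow from Lemma \ref{lem:group}, Theorem \ref{thm:necessity} and Proposition \ref{prop:invariant}. Conversely, $\Cred(\Gamma,\sigma)$ is nuclear for amenable $\Gamma$. Propositions \ref{prop:finite} and \ref{prop:realization} with $\varepsilon=1/j$ give a code $\calC_j$ at distance at most $7/j$.

Let $a_j\in A_{\calC_j}$ be self-adjoint with trace zero, $K_{\calC_j}(a_j)\le1$ and $\|a_j\|_2\to0$. The last claim of Proposition \ref{prop:finite}, applied to $\bbE_Ga_j$, gives $b_j\in\calE$ with $\|a_j\|\le\|b_j\|+7/j$ and $\|b_j\|_2\to0$. As $\calE$ is compact and $\tau$ is faithful, $\|b_j\|\to0$. Since $|\tau(a)|\le\|a\|_2$, the restriction to trace zero is harmless. So the sequence is noncollapsing.
\end{proof}

\begin{theorem}\label{thm:abelian}
A Leibniz quantum compact metric space is a limit of stabilizer codes with abelian index groups if and only if it is fully quantum isometric to $(\Cred(\Gamma,\sigma),K_X)$ for a datum with $\Gamma$ abelian and $X$ closed under $f\mapsto f(-\,\cdot\,)$. If $\Gamma$ has exponent at most two, the index groups can be taken to have exponent two.
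\end{theorem}

\begin{proof}
For necessity apply Proposition \ref{prop:invariant} and Theorem \ref{thm:necessity}. Replacing $x_j$ by $-x_j$ in \eqref{eq:X} replaces $f$ by $f(-\,\cdot\,)$.

For sufficiency we first verify Definition \ref{def:approximable} with $G$ abelian. On the group $\Gamma_0$ generated by $\Omega$, the cocycle is a bicharacter times the coboundary of a function \cite{Kle}. The bicharacters of $\Gamma_0$ form a compact abelian Lie group, in which the elements of finite order are dense. Such an element factors through $G=\Gamma_0/n\Gamma_0$ for all sufficiently divisible $n$. Choose $n$ so that $\Omega$ embeds in $G$, and transfer the function from $\Omega$ to $G$. In exponent two, take $G=\Gamma_0$.

In the proof of Proposition \ref{prop:finite} the family $Y$ is now closed under $f\mapsto f(-\,\cdot\,)$, and we choose $X'$ with the same property. In the proof of Proposition \ref{prop:realization} replace the wreath product by $G\times\bbZ_3^m$, or by $G\times\bbZ_2^m$ in exponent two, with the cocycle pulled back from $G$. For the standard generators $t_k$ of the second factor put
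\begin{align*}
 \ell_H(\pm(g+t_k))=N+f_k(g).
\end{align*}
The only new functions on cosets are the $f_k(-\,\cdot\,)$, which already belong to $X'$. The rest of the proof is unchanged, and Lemma \ref{lem:embedding} gives an index group of the required kind.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $\Gamma$ be amenable, let $(\Gamma,\sigma)$ be solvably approximable, and let $\ell$ be a proper length function. Then $K_{\Lip(\ell)}$ is a Lip-norm, and $(\Cred(\Gamma,\sigma),K_{\Lip(\ell)})$ is a limit of stabilizer codes. So is $(\Cred(\Gamma,\sigma),\|[\ell,\,\cdot\,]\|)$, whenever this seminorm is a Lip-norm.
\end{corollary}

\begin{proof}
Take $X=\Lip(\ell)$. For $a,b\in\calE$, Lemma \ref{lem:localization} gives $\|a-b\|\le2\sum_{g\in EE^{-1}}|a_g-b_g|+12/R$. Each coefficient is bounded on $\calE$ by \eqref{eq:l2l1}, and $R$ is arbitrary. So $\calE$ is totally bounded. Now apply Theorem \ref{thm:main}.
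\end{proof}

The hypotheses hold for every countable abelian group with any cocycle. They also hold, with trivial cocycle, for every amenable group whose finite solvable quotients separate points. The last sentence of the corollary applies to word lengths on $\bbZ^d$ with any cocycle \cite{Rie02}, and on finitely generated nilpotent groups \cite{CR}. Those papers treat the seminorm on polynomials, which suffices by \eqref{eq:fejer}.

\begin{example}\label{ex:collapse}
Noncollapsing cannot be omitted from Theorem \ref{thm:main}. Let $H$ be the first congruence subgroup of $SL_2$ over the $3$-adic integers. It is an infinite pro-$3$ group whose open subgroups have finite abelianization. By \cite{BLMM} it has finitely many continuous irreducible representations $\pi$ of each dimension $d_\pi$. Let $A$ be the unitization of $\bigoplus_\pi M_{d_\pi}(\bbC)$, and put
\begin{align*}
 K(c1+b)=\Big(\sum_\pi d_\pi\|b_\pi\|_{\rm HS}^2\Big)^{1/2}.
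\end{align*}
This seminorm is Leibniz and lower semicontinuous, and it is a Lip-norm because $d_\pi\to\infty$.

Give the $n$th congruence quotient $H_n$ the length which equals $|H_n|^{1/2}$ off the identity. Its commutator seminorm is $|H_n|^{1/2}\|a-\tau(a)1\|_2$. By the Plancherel formula this is the quotient of $K$ under $A\to\Cred(H_n)$, so $(A,K)$ is itself a tunnel. Let $r_n$ be the largest dimension of a representation $\pi$ which factors through $H_n$, and $s_n$ the smallest dimension of one which does not. Given a state of $A$, move the part of it that does not factor through $\Cred(H_n)$ to a block of $\Cred(H_n)$ of size $r_n$. This bounds the extent by $r_n^{-1/2}+s_n^{-1/2}$, which tends to zero.

By Proposition \ref{prop:realization}, $(A,K)$ is a limit of codes, and $A$ is nuclear. But $A$ is infinite dimensional and has a nonzero finite-dimensional ideal. It is therefore not of the form $\Cred(\Gamma,\sigma)$, since a twisted regular representation of an infinite group has no nonzero finite-dimensional subrepresentation.
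\end{example}

\section{Pauli Codes with Hamming Weight}\label{sec:hamming}

Fix a prime $p$. A \emph{Pauli code} is a stabilizer code of dimension greater than one in the Pauli error model on $\bbF_p^{2n}$, with Hamming weight. Its logical group is $S^\perp/S$, where $S$ is isotropic for the commutator form. Choosing a linear complement to $S$ in $S^\perp$, we take $\sigma_\calC$ to have values in the $p$th roots of unity. As in \cite{AE}, $\calQ_p$ is the set of the pairs $(A_\calC,K_\calC)$ up to full quantum isometry.

\subsection{Prescribing logical weights}

\begin{lemma}\label{lem:subquotient}
Let $W\le\bbF_p^{2n}$ be a subspace with $S=W\cap W^\perp\ne W$. There is a Pauli code whose logical group is $W/S$, with the induced commutator form and the quotient Hamming weight.
\end{lemma}

\begin{proof}
Write $W^\perp=S\oplus U$, with $U$ symplectic of dimension $2r$. Choose a linear isomorphism $\theta\colon U\to\bbF_p^{2r}$ which reverses the sign of the form. On $n+r$ sites put
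\begin{align*}
 S'=\{(s+u,\theta u)\mid s\in S,\ u\in U\}.
\end{align*}
This space is isotropic. A dimension count gives $S'^\perp=\{(w+u,\theta u)\mid w\in W,\ u\in U\}$, so $S'^\perp/S'=W/S$. Encode each of the $r$ new sites in a $p$-dimensional code of distance greater than $n$, as provided by \cite[Lemma 4.5]{AE}. Representatives with $u\ne0$ then have weight greater than $n$. So the least weight in each class is attained in $W$.
\end{proof}

\begin{theorem}\label{thm:qubits}
A Leibniz quantum compact metric space is a limit of pairs $(A_{\calC_j},t_jK_{\calC_j})$, with $\calC_j$ qubit Pauli codes and $t_j>0$, if and only if it is fully quantum isometric to $(\Cred(V,\sigma),K_X)$ for a datum over an $\bbF_2$-vector space $V$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop:invariant} and Theorem \ref{thm:necessity}. For sufficiency, Theorem \ref{thm:abelian} reduces us to a finite $V$ with a nondegenerate cocycle and $X=\{\ell\}$. A cocycle class on an abelian group is determined by its commutator form. We may thus identify $V$ with the Pauli labels $\bbF_2^{2k}$ on $k$ sites.

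For each nonzero $v\in V$ add $\lceil N\ell(v)\rceil$ new sites. Let $w_v$ be the label which equals $v$ on the first $k$ sites, equals $Z$ on the sites added for $v$, and is trivial elsewhere. Let $W$ be the span of the $w_v$. Restriction to the first $k$ sites maps $W$ onto $V$ and preserves the form, so its kernel is $W\cap W^\perp$. A sum of distinct $w_v$ which restricts to $g$ has weight at least $N\sum\ell(v)\ge N\ell(g)$. Lemma \ref{lem:subquotient} gives a Pauli code with logical group $V$ and
\begin{align*}
 N\ell\le\ell_\calC\le N\ell+k+1.
\end{align*}
As $N\to\infty$, the ratio of $N^{-1}K_\calC$ to $K_{\{\ell\}}$ tends to one uniformly, by finite dimensionality. Lemma \ref{lem:bridge} with $w=P=P'=1$ and $\Theta$ from Lemma \ref{lem:basic}(2) for $F=V$ gives convergence.
\end{proof}

Without rescaling the weights are integers, and finite pieces of a convergent sequence stabilize. Call a datum $(V,\sigma,\ell,X)$ a \emph{$p$-datum} if $V$ is an $\bbF_p$-vector space and $\ell(tv)=\ell(v)$ for all $t\in\bbF_p\setminus\{0\}$.

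\begin{lemma}\label{lem:stabilize}
Let Pauli codes $\calC_j$ converge to $(A,K)$. Then the datum $(V,\sigma,\ell,X)$ of Section \ref{sec:limits} is a $p$-datum for $(A,K)$. For each finite subspace $H\le V$ and almost all $j$, the map $h\mapsto h_j$ is an embedding of $H$ which preserves the cocycle, the length and the Lip-norm on $\Cred(H,\sigma)$. For each $R$ and almost all $j$, it maps $B_R$ onto the ball of radius $R$ in $\calL_{\calC_j}$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:invariant} and Theorem \ref{thm:necessity}, since Hamming weight is invariant under nonzero scalars. On $H$, the cocycles $\sigma_j$ and the bounded integer lengths $\ell_j$ have finitely many possibilities. So they equal $\sigma$ and $\ell$ for almost all $j$. The restrictions of the functions $\ell_j^x$ then form a set of integer valued functions on $H$ bounded by $\ell$. There are finitely many such sets, so this set equals $X|_H$ for almost all $j$. Lemma \ref{lem:basic}(3) identifies the Lip-norms. The claim about balls follows from the equality of lengths and the proof of Lemma \ref{lem:group}.
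\end{proof}

Call $(\Cred(H,\sigma_\calC),K_\calC)$ a \emph{restricted code} if $\calC$ is a Pauli code and $H\le\calL_\calC$ is a subspace.

\begin{theorem}\label{thm:hamming}
For every prime $p$, a Leibniz quantum compact metric space belongs to $\overline{\calQ_p}$ if and only if it is given by a $p$-datum $(V,\sigma,\ell,X)$ such that $(\Cred(H,\sigma),K_X)$ is fully quantum isometric to a restricted code for every finite subspace $H\le V$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:stabilize}. Conversely, $\bbE_H$ tends to the identity uniformly on the compact set $\calE$ as $H$ exhausts $V$. By \eqref{eq:expectation}, it suffices to approximate a restricted code given by $H\le S^\perp/S$.

Choose linear functionals $\varphi_1,\dots,\varphi_m$ on $S^\perp/S$ with common kernel $H$. For each $i$ add $N$ sites, and extend each $w\in S^\perp$ by $Z^{\varphi_i(w)}$ on all of them. The commutator form is unchanged. Lemma \ref{lem:subquotient} gives a Pauli code with the same logical group and with length
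\begin{align*}
 \ell_\calC(g)+N\,|\{i\mid\varphi_i(g)\ne0\}|.
\end{align*}
The new term is constant on the cosets of $H$, and it is at least $N$ outside $H$. By Lemma \ref{lem:basic}(3) and \eqref{eq:expectation}, these codes converge to the restricted code.
\end{proof}

\subsection{Recovering the Dirac operator}
We need observables whose Lip-norm attains the lower bound in \eqref{eq:l2l1}. For $p\le5$ they appear in the proof of \cite[Lemma 4.15]{AE}, from which we also take the reduction to coordinate projections.

\begin{lemma}\label{lem:flat}
For $p\in\{2,3,5,7\}$ there is a Hermitian circulant $p\times p$ matrix $c$, with zero diagonal and all other entries of modulus one, such that $\|[Q,c]\|^2\le p-1$ for every coordinate projection $Q$.
\end{lemma}

\begin{proof}
We have $\|[Q,c]\|^2=\|Qc^2Q-(QcQ)^2\|$, and we may assume that $Q$ has rank at most $p/2$. In rank one the bound is automatic, which settles $p=2,3$.

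For $p=5$ let $c_{xy}$ be the Legendre symbol of $y-x$. For $p=7$ put $\zeta=e^{i\pi/3}$. Let $c_{xy}=\zeta$ if $y-x\in\{1,2,4\}$, and $c_{xy}=\bar\zeta$ if $y-x\in\{3,5,6\}$. In both cases
\begin{align*}
 c^2=(p-1)I-c^{(2)},
\end{align*}
where $c^{(2)}$ is the entrywise square. For $p=5$ this is the conference matrix identity. For $p=7$ it follows by symmetry from $(c^2)_{01}=2+2\bar\zeta^2+\zeta^2=-\zeta^2$.

It remains to show that $(QcQ)^2+Qc^{(2)}Q\ge0$. In rank two this matrix has diagonal entries one and off-diagonal entries of modulus one. Rank three occurs only for $p=7$. Orient each pair of indices so that $c_{xy}=\zeta$. Three indices then form a cyclic or a transitive triangle. Using $\zeta^2+\bar\zeta^2=-1$ and $1+\zeta^2=\zeta$, we obtain, respectively,
\begin{align*}
 \begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix},\qquad
 \begin{pmatrix}2&\zeta&2\zeta^2\\\bar\zeta&2&\zeta\\2\bar\zeta^2&\bar\zeta&2\end{pmatrix}.
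\end{align*}
Both are singular with a positive definite upper left $2\times2$ block, so both are positive semidefinite.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $p\in\{2,3,5,7\}$. Suppose that a Leibniz quantum compact metric space $(A,K)$ is given by two $p$-data $(V,\sigma,\ell,X)$ and $(V',\sigma',\ell',X')$. Then their canonical traces agree, and the operators $D$ and $D'$ of multiplication by $\ell$ and $\ell'$ agree on $L^2(A,\tau)$.
\end{theorem}

\begin{proof}
The group of full quantum isometries of $(A,K)$ is compact by the Arzel\`a--Ascoli theorem, so it fixes a state. It contains both dual actions, and the only state fixed by a dual action is the canonical trace. Hence the traces agree. We regard $A$ as a subspace of $L^2(A,\tau)$.

Fix $0\ne v\in V$. Let $U$ be one of the $p$ scalar multiples of $\lambda_v$ with $U^p=1$. Write the matrix of Lemma \ref{lem:flat} as $\sum_{t\ne0}c_tP^t$, with $P$ the cyclic shift, and put $a_U=\sum_{t\ne0}c_tU^t$. This element is self-adjoint. On each coset of $\bbF_pv$, a diagonal unitary conjugates it to $c$. On such a coset each $f\in X$ has oscillation at most $\ell(v)$. It is therefore a constant plus a nonnegative combination of coordinate projections, with coefficients summing to at most $\ell(v)$. Using \eqref{eq:l2l1} for the second datum, we get
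\begin{align*}
 \|D'a_U\|_2^2\le K(a_U)^2\le(p-1)\ell(v)^2.
\end{align*}
The $p$ elements $a_U$ span the same space as the $\lambda_{tv}$ with $t\ne0$. Averaging over $U$ cancels the cross terms, and gives
\begin{align}\label{eq:line}
 \sum_{t\ne0}\|D'\lambda_{tv}\|_2^2\le\sum_{t\ne0}\ell(tv)^2.
\end{align}

Let $s(n)$ and $s'(n)$ be the sums of the $n$ smallest eigenvalues of $D^2$ and $D'^2$. Each ball $B_R$ is a union of lines. For $n=|B_R|$, Ky Fan's principle and \eqref{eq:line} yield
\begin{align}\label{eq:kyfan}
 s'(n)\le\sum_{v\in B_R}\|D'\lambda_v\|_2^2\le s(n).
\end{align}
Between consecutive such values of $n$, the function $s$ is affine and $s'$ is convex. So $s'\le s$ everywhere, and $s'=s$ by symmetry. The eigenvalues therefore agree, and equality holds in \eqref{eq:kyfan}. Unless $B_R=V$, the $n$th eigenvalue is strictly smaller than the next. The equality case of Ky Fan's principle shows that $\ell^2(B_R)$ is the spectral subspace of $D'$ for $[0,R]$. This holds for every $R$, so $D=D'$.
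\end{proof}

Let $p\le7$, and represent $z\in\overline{\calQ_p}$ by a $p$-datum. Let $z[R]$ denote the finite-dimensional algebra generated by $\{\lambda_v\mid v\in B_R\}$, together with the restrictions of $K$, $\tau$ and $D$. By Theorem \ref{thm:rigidity}, it does not depend on the datum.

\begin{theorem}\label{thm:disconnected}
Let $p\in\{2,3,5,7\}$. For every integer $R\ge0$, the isomorphism class of $z[R]$ is a locally constant function of $z\in\overline{\calQ_p}$. These functions separate points. Hence $\overline{\calQ_p}$ is totally disconnected, and for each $r$ the count $|\{g\in\calL_\calC\mid\ell_\calC(g)=r\}|$ extends to a locally constant function on $\overline{\calQ_p}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stabilize}, every sequence of codes converging to $z$ contains a code $\calC$ with $\calC[R]\cong z[R]$. So this holds for all codes in some open ball around $z$. If $z'$ lies in that ball, the same statement at $z'$ gives a code $\calC$ with $z'[R]\cong\calC[R]\cong z[R]$. This proves local constancy. The count in the statement is the multiplicity of the eigenvalue $r$ in $z[R]$, for any $R\ge r$.

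Suppose that $z[R]\cong z'[R]$ for all $R$. The sets of isomorphisms are compact and nonempty. An isomorphism at level $R+1$ restricts to one at level $R$, because it preserves $D$. So there is a compatible sequence of isomorphisms, and it extends to a trace preserving $*$-isomorphism of the full algebras. This map intertwines the trace preserving expectations $\bbE_R$ onto level $R$. By Lemma \ref{lem:basic}(3) and lower semicontinuity, $K=\sup_RK\circ\bbE_R$. The map is thus a full quantum isometry, and $z=z'$. Distinct points are therefore separated by a set which is both open and closed.
\end{proof}

\end{document}
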